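\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\def\bN{{\mathbb N}}
\def\X{{\bf X}}
\def\cW{{\cal W}}\def\cC{{\cal C}}\def\cU{{\cal U}}
\def\cF{{\cal F}}\def\cG{{\cal G}}\def\cP{{\cal P}}
\def\e{\varepsilon}
\def\core{\mathrm{core}}
\def\bx#1{\|#1\|_{\square}}

\begin{document}
\title{Hypergraph Limits, Finite Forcing and Tur\'an Problems.\\ A Universality Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every closed set of $k$-uniform hypergraph limits is a projection of the solution set of two density equations, in which a single constant depends on the set. The constant can be taken rational exactly when the set is effectively closed. It follows that every hypergraph limit is an induced part of a finitely forcible one. We also show that every computable hypergraph limit is forced by a Tur\'an problem with finitely many forbidden hypergraphs.
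\end{abstract}

\tableofcontents

\section{Introduction}

Elek and Szegedy \cite{ES} proved that a convergent sequence of $k$-uniform hypergraphs ($k$-graphs) has a limit given by a measurable function, with one variable for each nonempty proper subset of $\{1,\dots,k\}$. Such a limit is specified by infinitely many densities, while a problem of extremal combinatorics usually involves finitely many. Which limits, and which sets of limits, are the answers to finite problems? In particular, does extremal hypergraph theory need the variables indexed by pairs, triples and so on?

For a single graph limit much is known. Lov\'asz and Szegedy \cite{LS} studied the \emph{finitely forcible} graphons, those determined by finitely many densities, and conjectured that they have a simple structure. Cooper, Kr\'al' and Martins \cite{CKM} showed that, on the contrary, every graphon is an induced part of a finitely forcible one; see also \cite{KLNS}. For Tur\'an problems, Pikhurko \cite{P} and Liu and Pikhurko \cite{LP} found finite forbidden families whose extremal hypergraphs are prescribed iterated blow-ups. Li and Liu \cite{LL} recently encoded Turing machines in Tur\'an problems. For graph density inequalities, undecidability goes back to Hatami and Norine \cite{HN}.

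We determine, for every $k\ge2$, which sets of limits have a finite description when auxiliary vertices are allowed. We construct two fixed linear combinations $g$ and $h$ of densities. A limit with $g=0$ has a distinguished induced part of fixed positive measure, its \emph{core}. Our Main Theorem (Theorem \ref{main}) says that as $c$ varies, the cores of the solutions of
$$g=0,\qquad h=c$$
form every closed set of $k$-graph limits. The rational values of $c$ give exactly the sets whose complement can be listed by an algorithm. This is an analogue of Higman's embedding theorem for groups \cite{Hig}. Moreover, each single limit is the core of a solution that is unique for a suitable $c$. For $k=2$ this last statement is the theorem of \cite{CKM}, apart from the size of the core. To our knowledge it is new for $k\ge3$, and the statements about closed sets are new for graphs as well.

We then prove that minimizing a rational linear combination of densities is equivalent to a Tur\'an problem of higher uniformity (Theorem \ref{transfer}). Hence for each computable $k$-graph limit $W$ there is a finite forbidden family all of whose asymptotically extremal hypergraphs contain $W$ in their links (Theorem \ref{turan} and Corollary \ref{forced}). The uniformity depends on $k$ alone. So limits that depend on all the variables of \cite{ES} do occur in the classical Tur\'an problem.

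The main obstacle for $k\ge3$ is that a limit is not determined by its averages over products of vertex sets. We add countably many relations of smaller arity, in such a way that the statistics of $2k$ vertices both certify regularity and determine all densities. This is a uniform version of the iterated weak regularity \cite{FK} that Zhao \cite{Z} used to construct hypergraph limits. The statistics are written on a copy of the integers inside the hypergraph, where a Turing machine checks them. Several devices are borrowed. Recognizing parts by their degrees and imposing rooted constraints comes from \cite{GKV}, storing countably many bits in one density from \cite{CKM}, describing a computation by local rules from tiling theory \cite{R}, and the choice of forbidden family from \cite{P}.

The results are qualitative. The core is a small fraction of the vertex set, and the uniformity of the Tur\'an problems is large. Nothing here improves the bounds in the removal lemma, which is the other main subject of \cite{ES}.

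\section{Analysis on the ultraproduct of finite hypergraphs}

\subsection{Limits and ultraproducts}

Fix $k\ge2$ and let $\bN=\{1,2,\dots\}$. We write $t(F,G)$ for the homomorphism density of $F$ in $G$. A {\bf limit} $W$ is a pointwise limit $F\mapsto t(F,W)$ of the functions $t(\cdot,G_i)$, where the $G_i$ are finite $k$-graphs. The limits form a compact metrizable space $\cW_k$. A {\bf quantum $k$-graph} is a finite \emph{rational} linear combination of the functions $t(F,\cdot)$. Quantum $k$-graphs are closed under products, by taking disjoint unions.

Let $\X$ be an ultraproduct of finite sets whose sizes tend to infinity, and let $\mu$ be the ultraproduct measure on each power $\X^n$. A {\bf hypergraph on $\X$} is a symmetric measurable set $H\subseteq\X^k$. We identify sets with their indicator functions and put
$$t(F,H)=\int\prod_{e\in E(F)}H(x_e)\,d\mu .$$
Every hypergraph on an ultraproduct defines a limit, and every limit arises in this way. Identities between measurable sets are understood up to null sets. The facts we use about $\mu$ and the box norm $\bx{\cdot}$ are listed in the Appendix.

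A {\bf basic open set} has the form
\begin{equation}\label{basic}
\{W:\ |t(F_i,W)-q_i|<\delta\ \text{ for } i=1,\dots,n\}
\end{equation}
with $q_i$ and $\delta$ rational. A set $\cC\subseteq\cW_k$ is {\bf effectively closed} if its complement is the union of a computably enumerable list of basic open sets. The same term is used in $\{0,1\}^{\bN}$, with cylinders as basic open sets. A limit $W$ is {\bf computable} if an algorithm, given $F$, approximates $t(F,W)$ to any required accuracy. In this case $\{W\}$ is effectively closed.

\subsection{Regular systems}

For $x\in\X^s$ let $x_{-i}$ be $x$ with its $i$th coordinate deleted.

\begin{lemma}\label{weak}
There is a computable sequence $m_1,m_2,\dots$ of positive integers with the following property. If $2\le s\le k$, $j\in\bN$ and $R\subseteq\X^s$ is symmetric and measurable, then there are symmetric measurable sets $U_{l,i}\subseteq\X^{s-1}$, for $l\le m_j$ and $i\le s$, such that
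$$\Big\|R(x)-\frac1{2j}\sum_{l=1}^{m_j}\prod_{i=1}^sU_{l,i}(x_{-i})\Big\|_\square\le\frac1j .$$
\end{lemma}

\begin{proof}
Let $\cP$ be a finite partition of $\X^{s-1}$ into symmetric sets, initially the trivial one. Its \emph{cells} are the sets $\{x:x_{-i}\in P_i\text{ for all }i\}$ with $P_1,\dots,P_s\in\cP$. Let $f$ be the conditional expectation of $R$ with respect to the cells.

Suppose that $\bx{R-f}>1/2j$. By Fact (A2) there are measurable, not necessarily symmetric, sets $Y_i\subseteq\X^{s-1}$ with
$$\Big|\int(R-f)\prod_iY_i(x_{-i})\Big|\ge\eta:=2^{-k}(2j)^{-2^k}.$$
Divide $\X$ into $b=\lceil k^2/\eta\rceil$ classes of equal measure. The tuples with two coordinates in one class have measure at most $\eta/2$. So there are distinct classes $X_1,\dots,X_s$ such that the set
$$C=\{x\in X_1\times\dots\times X_s:\ x_{-i}\in Y_i\text{ for all }i\}$$
satisfies $|\int_C(R-f)|\ge\eta/(2b^k)$.

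Let $U_i$ be the closure of $Y_i\cap\prod_{l\ne i}X_l$ under permutations of the coordinates. Suppose that $x_{-i}\in U_i$ for all $i$. For each $i$, the class $X_i$ contains a coordinate of $x$ but no coordinate of $x_{-i}$, so $x_i\in X_i$. Hence $C=\{x:x_{-i}\in U_i\text{ for all }i\}$.

Refine $\cP$ by $U_1,\dots,U_s$. Now $C$ is a union of cells, so $\|f\|_2^2$ increases by at least $\eta^2/(4b^{2k})$. After a computable number of steps we therefore have $\bx{R-f}\le1/2j$. Round the value of $f$ on each cell down to a multiple of $1/2j$, and list each cell as many times as this multiple. Pad the list with empty sets.
\end{proof}

We apply this lemma repeatedly, following a scheme that does not depend on the hypergraph. Put $I_k=\{*\}$. For $s=k-1,\dots,1$, let $I_s$ be the set of nonempty finite subsets of
$$J_s=\{(a,j,l,i):\ a\in I_{s+1},\ j\in\bN,\ l\le m_j,\ i\le s+1\}.$$

\begin{definition}
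A {\bf system} on $\X$ is a family of symmetric measurable sets $R_a\subseteq\X^s$, for $a\in I_s$ and $1\le s\le k$. Its {\bf top} is the hypergraph $R_*$. The system is {\bf regular} if
\begin{enumerate}
\item $R_{a\cup b}=R_a\cap R_b$ whenever $a,b\in I_s$ and $s<k$;
\item $\bx{R_a-f_{a,j}}\le1/j$ whenever $a\in I_s$, $s\ge2$ and $j\in\bN$, where
$$f_{a,j}(x)=\frac1{2j}\sum_{l=1}^{m_j}\prod_{i=1}^sR_{\{(a,j,l,i)\}}(x_{-i}).$$
\end{enumerate}
\end{definition}

Every hypergraph on $\X$ is the top of a regular system. Indeed, going down from $s=k$, we choose the sets with singleton indices by Lemma \ref{weak} and define the others as intersections.

A {\bf pattern} $P$ on $[v]$ is a finite list of pairs $(a,A)$ with $A\subseteq[v]$, $1\le|A|\le k$ and $a\in I_{|A|}$. Its density in a system is
$$t(P)=\int_{\X^v}\prod_{(a,A)\in P}R_a(x_A).$$
A $k$-graph $F$ is a pattern whose density is $t(F,R_*)$. We call $P$ {\bf small} if $v=2k$ and $P$ has at most $k2^k$ pairs.

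\begin{lemma}[Reconstruction]\label{recon}
\begin{enumerate}
\item Regularity of a system is equivalent to a computable list of non-strict rational linear inequalities between densities of small patterns.
\item From a pattern $P$ and a rational $\e>0$ one can compute a rational polynomial $\Pi_{P,\e}$ in the densities of small patterns such that $|t(P)-\Pi_{P,\e}|\le\e$ in every regular system.
\end{enumerate}
\end{lemma}

\begin{proof}
The first condition of regularity says that $\int R_aR_b=\int R_aR_bR_{a\cup b}=\int R_{a\cup b}$. For the second, expand $\bx{R_a-f_{a,j}}^{2^s}$. The result is a rational combination of densities of patterns with $2s$ vertices and at most $s2^s$ pairs. This proves the first part.

For the second part, merge any two pairs that have the same set $A$, using $R_aR_b=R_{a\cup b}$ or $R_*R_*=R_*$. Let $n_s$ be the number of remaining pairs with $|A|=s$. We use induction on $(n_k,\dots,n_2)$ in the lexicographic order. If this vector is zero, then $t(P)$ is a product of numbers $\mu(R_a)$ with $a\in I_1$, and these are densities of small patterns.

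Otherwise choose a pair $(a,A)$ with $s=|A|$ maximal. Each other pair omits a vertex of $A$. By Fact (A1), replacing $R_a(x_A)$ with $f_{a,j}(x_A)$ changes the integral by at most $1/j$. Take $j\ge2/\e$. The new integral equals $\frac1{2j}\sum_{l\le m_j}t(P_l)$, where each $P_l$ has a smaller vector than $P$. Apply the induction hypothesis to each $P_l$ with error $j\e/m_j$.
\end{proof}

Next we record the small densities in a sequence of bits. Enumerate $\bN^2$ by starting at $(1,1)$, passing from $(a,b)$ to $(a+1,b-1)$ if $b>1$, and passing from $(a,1)$ to $(1,a+1)$. Let $\langle a,b\rangle$ be the position of $(a,b)$.

Fix a computable enumeration of each $I_s$ with $s<k$. The {\bf shape} of a small pattern is its list of sets $A$. There are finitely many shapes, and we number them. Suppose that $P$ has shape number $\nu$, and that its indices other than $*$ have positions $n_1,\dots,n_p$ in the enumerations. We put
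\begin{equation}\label{number}
q(P)=\langle\nu,\langle n_1,\dots\langle n_p,1\rangle\dots\rangle\rangle .
\end{equation}
The map $q$ is injective. We call $\beta\in\{0,1\}^\bN$ a {\bf code} of a system if
\begin{equation}\label{code}
t(P)=\sum_{i\ge1}\beta(\langle q(P),i\rangle)\,2^{-i}\qquad\text{for every small }P.
\end{equation}
Every system has a code.

\begin{lemma}\label{closed}
For every closed $\cC\subseteq\cW_k$ there is a closed $K\subseteq\{0,1\}^\bN$ with the following property. A code of a system belongs to $K$ if and only if the system is regular and the limit of its top belongs to $\cC$. If $\cC$ is effectively closed, then so is $K$.
\end{lemma}

\begin{proof}
Regard the small densities as functions of $\beta$ through (\ref{code}), and write the complement of $\cC$ as a union of sets (\ref{basic}). We define $K$ by the inequalities of Lemma \ref{recon} together with the inequalities
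$$\max_i|\Pi_{F_i,\e}-q_i|\ge\delta-\e,$$
one for each listed set and each rational $\e>0$. A regular system whose top is in $\cC$ satisfies all of them. If the top lies in a listed set, then the corresponding inequality fails for small $\e$. All the inequalities are non-strict and involve uniformly computable continuous functions of $\beta$. This gives both closedness and the last assertion.
\end{proof}

\subsection{Laws}

The degree of $x$ in a hypergraph $H$ on $\X$ is $\deg(x)=\int H(x,y)\,dy$, where $y\in\X^{k-1}$. Fix positive rationals $a_1,\dots,a_p$ with sum $1$, and distinct rationals $d_1,\dots,d_p$. We call $H$ {\bf partitioned} if each {\bf part} $V_i=\{x:\deg(x)=d_i\}$ has measure $a_i$. Up to a null set, a part is itself an ultraproduct. Integrals over parts are always normalized.

Let each variable range over a specified part. A {\bf term} is built from rational constants and from expressions $H(x_1,\dots,x_k)$ with distinct variables, using sums, products and integration over a variable. A {\bf law} states that a term vanishes almost everywhere.

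\begin{lemma}\label{laws}
For every finite list of laws there is a quantum $k$-graph $g\ge0$ such that $g(H)=0$ if and only if $H$ is partitioned and satisfies the laws. Every term without free variables agrees, on partitioned hypergraphs, with a quantum $k$-graph.
\end{lemma}

\begin{proof}
Let $\ell_i$ be the Lagrange polynomial with $\ell_i(d_j)=\delta_{ij}$. In a partitioned hypergraph, $\ell_i(\deg(x))$ is the indicator of $V_i$. Given a term $T$, let all variables range over $\X$, and insert the factor $\ell_i(\deg(x))/a_i$ for each variable $x$ of the part $V_i$. Call the result $T'$. Put
$$g=\int\prod_i(\deg(x)-d_i)^2\,dx+\sum_i\Big(\int\ell_i(\deg(x))\,dx-a_i\Big)^2+\sum_T\int (T')^2,$$
where the last sum runs over the given laws $T=0$. Give the bound variables distinct names, expand, and use $H^2=H$. By Fubini's Theorem $g$ is a quantum $k$-graph. The same expansion proves the second statement.
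\end{proof}

We store relations of arity $s\le k$ with the help of a padding part $Z$. A relation on $V_{i_1}\times\dots\times V_{i_s}$ is stored in the edges of type $V_{i_1}\cdots V_{i_s}Z^{k-s}$. If $s<k$ we impose the law $H(y,z)(1-H(y,z'))=0$, where $z,z'\in Z^{k-s}$. Then $H(y,z)$ equals the $\{0,1\}$-valued term $\int H(y,z')\,dz'$, so the relation may be used in other laws. We can store one relation for each multiset of parts, and it must be symmetric in the variables that belong to the same part.

\subsection{The integers inside a hypergraph}

Consider parts $N,N_1,\dots,N_{2u}$, a symmetric relation $E\subseteq N\times N$, and relations
$$\Lambda_i\subseteq N\times N_i\quad(i\le2u),\qquad B_j\subseteq N_{2j-1}\times N_{2j}\quad(j\le u).$$
We call them {\bf standard} if there are partitions $N=\bigcup_{n\in\bN} C_n$ and $N_i=\bigcup_{n\in\bN} C_n^i$ with the following properties.
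\begin{itemize}
\item The classes $C_n$ and $C_n^i$ have measure $2^{-n}$ within their parts.
\item $E=\bigcup_n C_n\times C_n$ and $\Lambda_i=\bigcup_n C_n\times C_n^i$.
\item Each $B_j$ is a union of sets $C_n^{2j-1}\times C_{n'}^{2j}$, and so defines a binary relation on $\bN$. The relation $B_1$ is the usual order $<$.
\end{itemize}

\begin{lemma}\label{standard}
Being standard is equivalent to a finite list of laws.
\end{lemma}

\begin{proof}
Standard relations satisfy every law imposed below. We prove the converse. Put $d(x)=\int E(x,y)\,dy$ and impose
$$E(x,y)E(y,z)(1-E(x,z))=0 .$$
For almost every $x$, almost every $y$ in the section $E_x$ has $E_y=E_x$. Take a maximal family of disjoint sections $C_\alpha$ that have positive measure and this property. The family is countable, and $d=0$ outside its union. Hence $E=\bigcup_\alpha C_\alpha\times C_\alpha$. Let $d_\alpha$ be the measure of $C_\alpha$.

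For each $i$ impose
$$E(x,y)\Lambda_i(x,w)(1-\Lambda_i(y,w))=0,\qquad \Lambda_i(x,w)\Lambda_i(y,w)(1-E(x,y))=0,$$
and $\int\Lambda_i(x,w)\,dw=d(x)$. Then $\Lambda_i=\bigcup_\alpha C_\alpha\times C^i_\alpha$, where the sets $C_\alpha^i$ are disjoint and have measure $d_\alpha$. Next impose
$$\Lambda_{2j-1}(x,w)\Lambda_{2j-1}(x,w')B_j(w,z)(1-B_j(w',z))=0$$
and the corresponding law for the second argument of $B_j$. Now $B_j$ is constant on each $C_\alpha^{2j-1}\times C_{\alpha'}^{2j}$, so it defines a relation on the classes.

Represent a class by a tuple $(x,w_1,\dots,w_{2u})$ and the factor $\prod_i\Lambda_i(x,w_i)$. This factor is the indicator of the union of the sets $C_\alpha\times\prod_iC_\alpha^i$, each of which has positive measure. Hence \emph{every universal sentence about the classes, in the language $=,B_1,\dots,B_u$, is equivalent to a law}. Here equality is read from $E$. We impose that $B_1$ is a strict linear order $\prec$ on the classes. Finally we impose
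$$\Lambda_2(x,w')\Big(\int B_1(w,w')\,dw-1+2d(x)\Big)=0,\qquad\int d(x)\,dx=\frac13 .$$

Put $r_\alpha=1-\sum_{\alpha'\prec\alpha}d_{\alpha'}$. The first of these two laws gives $r_\alpha\ge2d_\alpha$, which is equivalent to $3d_\alpha^2\le r_\alpha^2-(r_\alpha-d_\alpha)^2$. The intervals $(r_\alpha-d_\alpha,r_\alpha)$ are disjoint and lie in $(0,1)$. So the second law gives
$$1=3\sum_\alpha d_\alpha^2\le\sum_\alpha\int_{r_\alpha-d_\alpha}^{r_\alpha}2y\,dy\le1 .$$
Equality forces $r_\alpha=2d_\alpha$ for every $\alpha$, and it forces the intervals $(r_\alpha/2,r_\alpha)$ to cover almost all of $(0,1)$. They must be $(1/2,1),(1/4,1/2),\dots$, and the lemma follows.
\end{proof}

From now on we use universal sentences about $\bN$ as laws. We may also use the numbers $2^{-n}$ and $\sum_iB_j(n,i)2^{-i}$, which are the values of the terms $d(x)$ and $\int B_j(w_{2j-1},w)\,dw$ on a tuple representing $n$. A sequence $\gamma\in\{0,1\}^\bN$ is stored as a relation contained in the diagonal. The density of this relation is
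$$c(\gamma)=\sum_n\gamma(n)4^{-n},$$
and this number determines $\gamma$.

Fix a Turing machine with a one-way infinite tape, whose $n$th cell initially holds $(\beta(n),\gamma(n))$. If $\gamma$ consists of $e$ ones, a zero and a sequence $\gamma'$, then the machine runs the $e$th oracle program with the oracles $\beta$ and $\gamma'$. Put
$$K_\gamma=\{\beta:\ \text{the machine never halts}\}.$$
Every closed $K\subseteq\{0,1\}^\bN$ is some $K_\gamma$: let $\gamma'$ mark the cylinders that miss $K$, and let the program search for a marked cylinder containing $\beta$. If $K$ is effectively closed, then the program can list cylinders covering the complement by itself. In that case we take $\gamma'=0$, and $c(\gamma)$ is rational.

\begin{lemma}\label{machine}
For a suitable $u$ there is a finite list of laws with the following properties. Its solutions are standard, and two of their relations are sequences $\beta$ and $\gamma$. A pair $(\beta,\gamma)$ occurs if and only if $\beta\in K_\gamma$, and it determines all the relations on $\bN$. These include the set $\{1\}$, the successor relation, the graphs of the two coordinate maps of $\langle\cdot,\cdot\rangle$, and the relation $D(q,i)=\beta(\langle q,i\rangle)$.
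\end{lemma}

\begin{proof}
The set $\{1\}$ is the only diagonal relation of density $1/4$. The successor relation $S$ is forced by requiring that $S(n,i)$ holds for at most one $i$, and that $\sum_iS(n,i)2^{-i}=2^{-n-1}$.

For the coordinate maps, require that each of the two relations takes at most one value at each $n$. State the initial value and the two recursive rules of the enumeration as universal sentences. By induction on $n$, the intended relations are the only solution. The definition of $D$ is then a universal sentence.

Encode a configuration of the machine as a sequence over a finite alphabet, in which the symbol under the head also records the state. For each symbol $\sigma$ use a relation $T_\sigma(\tau,n)$, meaning that cell $n$ holds $\sigma$ at time $\tau$. Impose the following universal sentences:
\begin{itemize}
\item exactly one $T_\sigma(\tau,n)$ holds for each $(\tau,n)$;
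\item the row $\tau=1$ is the initial configuration given by $\beta$ and $\gamma$;
\item the symbol at $(\tau+1,n)$ is obtained by the transition rule from those at $(\tau,n-1)$, $(\tau,n)$ and $(\tau,n+1)$, with the boundary rule at $n=1$;
\item no symbol records the halting state.
\end{itemize}
By induction on $\tau$ the only candidate is the true run. It is a solution exactly when $\beta\in K_\gamma$.
\end{proof}

\section{Applications for Hypergraph Limits}

\subsection{The Universality Theorem}

We use the parts $M,N,N_1,\dots,N_{2u},Z$ and $Q$. The part $Q$ has a rational measure $\kappa<1$ with $\kappa^{k-1}\ge9/10$, and the other parts share the rest equally. The parts $V$ are given distinct rational degrees $d_V\in[1/5,4/5]$.

The {\bf core} of a partitioned hypergraph is the limit of the hypergraph induced on $M$. By Lemma \ref{laws} each density of the core is given by a quantum $k$-graph. So the core depends only on the limit of the hypergraph, and does so continuously.

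\begin{theorem}[Main Theorem]\label{main}
For every $k\ge2$ there are quantum $k$-graphs $g\ge0$ and $h$ such that every zero of $g$ is partitioned and the sets
$$\cU_c=\{U\in\cW_k:\ g(U)=0,\ h(U)=c\}$$
have the following properties.
\begin{enumerate}
\item[(a)] A set $\cC\subseteq\cW_k$ equals $\core(\cU_c)$ for some real $c$ if and only if it is closed.
\item[(b)] It equals $\core(\cU_c)$ for some rational $c$ if and only if it is effectively closed.
\item[(c)] For every $W\in\cW_k$ there is a real $c$ such that $\cU_c$ consists of exactly one limit, and the core of this limit is $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
We impose four groups of laws.

\smallskip\noindent\emph{Types.} The stored relations are $E$, the $\Lambda_i$, the $B_j$, and one relation $R^s\subseteq N\times M^s$ for each $1\le s<k$. Besides the edges that store them, we allow edges of type $M^k$, and {\bf balancing edges} of type $VQ^{k-1}$ for every part $V$, including $V=Q$. All other types are empty.

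\smallskip\noindent\emph{Integers.} We impose the laws of Lemma \ref{machine}.

\smallskip\noindent\emph{Records.} We impose $E(y,y')R^s(y,x)(1-R^s(y',x))=0$. Then on $C_n\times M^s$ the relation $R^s(y,x)$ is a symmetric function of $x$ alone. We call it $R_a$, where $a$ is the $n$th element of $I_s$. Together with $R_*=H\cap M^k$ this defines a system on $M$.

For each shape we impose one more law: whenever $n_1,\dots,n_p$ and $q$ are related by (\ref{number}), the density of the corresponding small pattern equals $\sum_iD(q,i)2^{-i}$. The hypothesis is a finite conjunction of the relations in Lemma \ref{machine}, with extra variables for the intermediate values. The density is a term in variables $y_i\in C_{n_i}$, obtained by integrating a product of the $R^s$ and $H$ over $M^{2k}$. So this is a law. These finitely many laws say that $\beta$ is a code of the system.

\smallskip\noindent\emph{Balance.} Put $\rho(x)=\int_{Q^{k-1}}H(x,y)\,dy$. For each part $V$ we impose that $H(x,y)-\rho(x)$ has box norm zero on $V\times Q^{k-1}$.

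\smallskip
Let $g$ be given by Lemma \ref{laws} for these laws, and let $h$ express the density $c(\gamma)$ of the relation $\gamma$.

We first compute $\rho$ in a solution. Let $\iota(x)\in[0,1/10]$ be the contribution to $\deg(x)$ of the edges whose other vertices are not all in $Q$. Then
\begin{equation}\label{balance}
\rho(x)=\frac{d_V-\iota(x)}{\kappa^{k-1}}\qquad(x\in V).
\end{equation}
For $x\notin Q$, the quantity $\iota(x)$ involves only edges that avoid $Q$. For $x\in Q$, Fact (A1) shows that it is the constant
\begin{equation}\label{iota}
\iota(x)=(k-1)\kappa^{k-2}\sum_{V\ne Q}\mu(V)\int_V\rho .
\end{equation}

\smallskip\noindent{\bf Claim.} \emph{Let $c=c(\gamma)$. Then $\core(\cU_c)$ is the set of limits of tops of systems that have a code in $K_\gamma$.}

\smallskip
In a solution with $h=c$, the parameter sequence is $\gamma$. So $\beta\in K_\gamma$, and $\beta$ is a code of a system whose top is the core.

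Conversely, take a system on an ultraproduct $M$, with a code $\beta\in K_\gamma$. Enlarge the underlying finite sets to obtain the other parts, with the prescribed measures. Divide $N$ and the $N_i$ into classes of measure $2^{-n}$. Store the relations that Lemma \ref{machine} associates with $(\beta,\gamma)$, and store the system. Define $\rho$ by (\ref{balance}) and (\ref{iota}), first outside $Q$ and then on $Q$. Its values lie in $[0,1]$. Add balancing edges of density $\rho$ by Fact (A3). The vertices of each part $V$ now have degree $d_V$, and all the laws hold. This proves the Claim.

\smallskip
Given a closed $\cC$, take $K$ from Lemma \ref{closed} and choose $\gamma$ with $K_\gamma=K$. Every limit is represented by the top of a regular system, so the Claim gives $\core(\cU_{c(\gamma)})=\cC$. If $\cC$ is effectively closed, then $c(\gamma)$ can be taken rational. In the other direction, $\core(\cU_c)$ is a continuous image of a compact set. This proves (a) and one half of (b).

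For the other half, let $c$ be rational. Given a basic open set (\ref{basic}), let $f_i$ be a quantum $k$-graph expressing $t(F_i,\core(U))$. No member of $\core(\cU_c)$ satisfies $|t(F_i,\cdot)-q_i|\le\delta$ for all $i$ if and only if
$$g+(h-c)^2+\sum_i\max\{0,|f_i-q_i|-\delta\}$$
has a positive minimum on $\cW_k$. By Fact (A4) we can enumerate the basic open sets for which this happens. Their union is the complement of the closed set $\core(\cU_c)$.

To prove (c), fix a code $\beta$ of a regular system whose top represents $W$, and choose $\gamma$ with $K_\gamma=\{\beta\}$. By the Claim, $\cU_{c(\gamma)}$ is nonempty and its members have core $W$, since Lemma \ref{recon} shows that $\beta$ determines the top. Let $H$ represent one of them. We show that each $t(F,H)$ is determined by $\beta$ and $\gamma$.

Split the integral according to the parts that contain the vertices of $F$. By Fact (A1) we may replace the balancing edges, one at a time, by factors $\rho(x)$. Substitute (\ref{balance}) and (\ref{iota}). What remains is a fixed linear combination of integrals of products of stored relations and of $R_*$. Split these integrals further according to the classes of the variables in $N,N_1,\dots,N_{2u}$. Each summand is a power of $2$, times a truth value in the relations on $\bN$, times the density of a pattern in the system on $M$. The truth value is determined by Lemma \ref{machine}. The system has code $\beta$, so it is regular and the pattern density is determined, by Lemma \ref{recon}.
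\end{proof}

\noindent{\bf Remark:} Part (c) says that every $k$-graph limit is an induced part of a finitely forcible one. The $k$-graphs whose densities force it are those occurring in $g$ and $h$, and they do not depend on the limit.

\subsection{From density problems to Tur\'an problems}

Let $\cF$ be a family of $r$-graphs. A sequence of $\cF$-free $r$-graphs, with $n\to\infty$ vertices, is {\bf asymptotically extremal} if its edge density tends to the Tur\'an density $\pi(\cF)$. The limits of convergent sequences of this kind are the {\bf extremal limits} of $\cF$.

Let $\psi$ be a quantum $k$-graph whose constituents have at most $m$ vertices, where $m>k$. Put $r=m+2$, so that $r\ge5$. Average each constituent over the injections into an $m$-set, and apply an affine map with negative slope. This gives an integer $L\ge1$ and an isomorphism-invariant function $\phi$ from the $k$-graphs on $m$ vertices to $\{0,\dots,L\}$ such that
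\begin{center}
$U$ minimizes $\psi$ if and only if $U$ maximizes ${\mathbb E}_U\phi$.
\end{center}
Here ${\mathbb E}_U$ is the expectation over an $m$-vertex sample of $U$.

Choose $\sigma$ with $\binom{\sigma}{m-k}\ge2^mL^2$, and then choose $t$ large. In this subsection, implied constants may depend on $k,m,L$ and $\sigma$ but not on $t$.

\begin{definition}
A {\bf construction} is specified by a partition of a vertex set into $t$ possibly empty classes and a $k$-graph $G$ on the first class $A$, the {\bf hidden graph}. Certain other classes are named $P_i,P_i'$ $(i\in{\mathbb Z}_2)$ and $T_i,T_i'$ $(i\in{\mathbb Z}_L)$, and $\sigma$ further classes are called spare. The construction is the $r$-graph with the following edges.
\begin{itemize}
\item {\bf Base edges:} all $r$-sets with vertices in $r$ different classes.
\item {\bf Record edges:} a $k$-set $e\subseteq A$, a vertex of $P_i$, a vertex of $P'_j$, and $m-k$ vertices from different spare classes, provided that $i+j\equiv G(e)\pmod2$.
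\item {\bf Reward edges:} an $m$-set $f\subseteq A$, a vertex of $T_i$ and a vertex of $T_j'$, provided that the least nonnegative residue of $i+j$ modulo $L$ is less than $\phi(G[f])$.
\end{itemize}
\end{definition}

Let $J$ consist of $A$, the named classes and the spare classes. Its size does not depend on $t$. Suppose that the class proportions tend to $x$ and the hidden graph tends to $U$. Then the constructions converge to a limit $\Phi(x,U)$. Its edge density is $\lambda(x,U)=B(x)+S(x,U)$, where $B(x)=r!\,e_r(x)$ with $e_r$ the elementary symmetric polynomial, and
\begin{align*}
S(x,U)={}&\frac{r!}{k!}\,x_A^k\,e_{m-k}(x_{\rm spare})\sum_{i,j\in{\mathbb Z}_2}p_{i+j}\,x_{P_i}x_{P'_j}\\
&+\frac{r!}{m!}\,x_A^m\sum_{i,j\in{\mathbb Z}_L}p'_{i+j}\,x_{T_i}x_{T'_j}.
\end{align*}
Here $p_1$ is the edge density of $U$, $p_0=1-p_1$, and $p'_l={\mathbb P}_U(\phi>l)$ for $0\le l<L$. Note that $\sum_lp'_l={\mathbb E}_U\phi$. Let $\lambda$ be the maximum of $\lambda(x,U)$.

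Call a multiset of $r$ classes {\bf admissible} if it has the form of a base, record or reward edge, ignoring the conditions on $i+j$. Let $\lambda^+(x)$ be the probability that $r$ independent classes with distribution $x$ form an admissible multiset. Let $\Omega$ be the set of probability vectors with $|x_i-1/t|\le t^{-9/8}$ for all $i$.

\begin{lemma}\label{opt}
If $\lambda^+(x)\ge\lambda$, then $x\in\Omega$. There is a vector $x^*\in\Omega$ such that $\lambda(x,U)=\lambda$ if and only if $x=x^*$ and $U$ minimizes $\psi$. Moreover $\partial_iB(x^*)\le r\lambda$ for every $i$.
\end{lemma}

\begin{proof}
We have $\lambda\ge\max B\ge1-r^2/t$. Suppose that $\lambda^+(x)\ge\lambda$. Each of the following events is inadmissible, and so has probability at most $r^2/t$:
\begin{itemize}
\item the first two classes are equal and differ from $A$;
\item the first $m+1$ classes equal $A$;
\item the first two classes equal $A$ and the third is outside $J$.
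\end{itemize}
The first two bounds give $\sum_{i\in J}x_i\le1/2$, and then the first and third give $\sum_ix_i^2=O(1/t)$. Therefore
$$\max B-B(x)\le\lambda^+(x)-B(x)\le\Big(\sum_{i\in J}x_i\Big)^r=O(t^{-5/2}).$$
For $i\ne j$ put $B_{ij}=\partial_i\partial_jB(x)$. This is $r(r-1)$ times the probability that $r-2$ random classes are distinct and avoid $i$ and $j$, so $B_{ij}\ge r(r-1)/2$. Replacing $x_i$ and $x_j$ by their mean increases $B$ by $B_{ij}(x_i-x_j)^2/4$. Hence $|x_i-x_j|=O(t^{-5/4})$, and $x\in\Omega$.

At any point of $\Omega$, the numbers $B_{ij}$ with $i\neq j$ are within $O(t^{-9/8})$ of a common value $\theta\ge r(r-1)/2$, while $\partial_i^2B=0$. So if $\sum_iv_i=0$, then
$$D^2B(v,v)=-\theta\|v\|_2^2+O(t^{-9/8})\|v\|_1^2\le-2\|v\|_2^2 .$$
The polynomial $S$ involves only the variables in $J$, and its second derivatives on $\Omega$ are $O(t^{2-r})$. Thus $\lambda(\cdot,U)$ is strictly concave on $\Omega$.

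For $x\in\Omega$, obtain $\bar x$ by averaging the coordinates within each of the four groups $P,P',T,T'$. By symmetry $\nabla B(\bar x)$ is orthogonal to $x-\bar x$, so $B(\bar x)-B(x)\ge\|x-\bar x\|_2^2$. The matrices $(p_{i+j})$ and $(p'_{i+j})$ have constant row and column sums. Hence $S(x,U)-S(\bar x,U)$ has no terms linear in $x-\bar x$, and it is $O(t^{2-r})\|x-\bar x\|_2^2$. It follows that every optimal $x$ equals $\bar x$.

On the vectors of $\Omega$ with $x=\bar x$ we have $\lambda(x,U)=\lambda_0(x)+\lambda_1(x){\mathbb E}_U\phi$, where $\lambda_0$ and $\lambda_1>0$ do not depend on $U$. So an optimal $U$ maximizes ${\mathbb E}_U\phi$. All such $U$ give the same strictly concave function of $x$, whose maximizer is $x^*$.

Finally, $x^*$ is an interior point of the simplex, so all partial derivatives of $\lambda(\cdot,U)$ at $x^*$ are equal for an optimal $U$. By Euler's identity they equal $r\lambda$. Since $\partial_iS\ge0$, the last assertion follows.
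\end{proof}

Write $\Phi(U)=\Phi(x^*,U)$. Let $\cF_n$ be the finite family of $r$-graphs on at most $n$ vertices that are not subgraphs of any construction. Every construction is $\cF_n$-free.

We call an $r$-graph with a partition into $t$ classes a {\bf weak construction} if it satisfies three conditions.
\begin{itemize}
\item The classes of each edge form an admissible multiset.
\item For each $k$-set $e\subseteq A$, the edges of record form that contain $e$ all have the same value of $i+j$ modulo $2$. If there is such an edge, we say that $e$ is \emph{recorded} with this value.
\item If an edge has reward form and all $k$-subsets of its $m$-set are recorded, then the edge obeys the reward condition for the recorded values.
\end{itemize}
Every subgraph of a construction is a weak construction. Once the partition is given, the three conditions are first-order statements.

Degrees in an $r$-graph on $n$ vertices are normalized by $\binom{n-1}{r-1}$.

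\begin{lemma}\label{rigid}
There is an $n_0$ such that every $\cF_{n_0}$-free $r$-graph with at least $n_0$ vertices and all degrees at least $\lambda-1/n_0$ is a weak construction for some partition.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for every $n_0$. Let $\cG$, on the vertex set $\X$, be their ultraproduct. Every vertex of $\cG$ has degree at least $\lambda$, and every finite subset of $\X$ spans a subgraph of a construction. By Tychonoff's theorem, $\cG$ is contained in a construction on $\X$. The classes of this construction are not yet known to be measurable. We show that they are internal.

Let $\Delta(y,z)$ be the measure of the symmetric difference of the links of the vertices $y$ and $z$. Fix $y$ and $z$. By Fact (A4) there are finite sets $S_n\subseteq\X$, with $|S_n|\to\infty$, on which the edge density of $\cG$, the two link densities and the density of the symmetric difference converge to their true values. The construction restricted to $S_n$ has density at least $\lambda-o(1)$. By Lemma \ref{opt} and compactness, its class proportions tend to $x^*$.

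Suppose that $y$ lies in class $i$. Let $Y_i$ be the family of $(r-1)$-subsets of $S_n$ whose vertices lie in distinct classes other than $i$. The density of $Y_i$ tends to $\partial_iB(x^*)/r\le\lambda$. The link of $y$ has limiting density at least $\lambda$. Its members outside $Y_i$ lie within the classes of $J$, so they have density $O(t^{1-r})$. Hence the link of $y$ differs from $Y_i$ by a set of limiting density $O(t^{1-r})$. The same holds for $z$ and its class $j$. If $i\ne j$, then $Y_i\setminus Y_j$ has limiting density at least $3/t$, because $r-1\ge4$.

Thus $\Delta(y,z)<1/(2t)$ if $y$ and $z$ are in the same class, and $\Delta(y,z)>2/t$ otherwise. The class of $y$ is therefore the ultraproduct of the sets defined by $\Delta(y,\cdot)<1/t$ in the finite hypergraphs. So $\cG$ is a weak construction for an internal partition. By \L o\'s's theorem one of the counterexamples is a weak construction too, a contradiction.
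\end{proof}

\begin{theorem}[Transfer]\label{transfer}
The finite family $\cF=\cF_{n_0}$ has Tur\'an density $\lambda$. Every asymptotically extremal sequence differs in $o(n^r)$ edges from a sequence of constructions whose class proportions tend to $x^*$ and whose hidden graphs $G_n$ satisfy $\psi(G_n)\to\min\psi$. The extremal limits of $\cF$ are exactly the limits $\Phi(U)$, where $U$ minimizes $\psi$.
\end{theorem}

\begin{proof}
First consider a sequence of weak constructions $\cG_n$ with density at least $\lambda-o(1)$. Extend the recorded values arbitrarily to a $k$-graph $G_n$ on $A$. Let $\cG_n'$ be the construction with the same partition and hidden graph $G_n$. Pass to any subsequence along which the class proportions tend to some $x$, the graphs $G_n$ tend to some $U$, and the proportion of unrecorded $k$-sets in $A$ tends to some $w$. We have $\lambda^+(x)\ge\lambda$, so $x\in\Omega$.

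The record edges of $\cG_n'$ that contain an unrecorded $k$-set are missing from $\cG_n$. Their limiting density is at least
$$w\,\frac{r!}{k!}\cdot2\binom{\sigma}{m-k}\,t^{-r}\big(1-O(t^{-1/8})\big).$$
An edge of $\cG_n$ outside $\cG_n'$ has reward form and contains an unrecorded $k$-set. The upper limiting density of such edges is at most
$$w\binom mk\frac{r!}{m!}\,L^2\,t^{-r}\big(1+O(t^{-1/8})\big).$$
By the choice of $\sigma$, the first quantity exceeds the second unless $w=0$. Since $\lambda(x,U)\le\lambda$, we must have $w=0$ and $\lambda(x,U)=\lambda$. Hence the density of $\cG_n$ tends to $\lambda$, and $\cG_n$ differs from $\cG_n'$ in $o(n^r)$ edges. By Lemma \ref{opt}, $x=x^*$ and $U$ minimizes $\psi$. As the subsequence was arbitrary, the class proportions tend to $x^*$ and $\psi(G_n)\to\min\psi$ along the whole sequence.

Now let $\cG_n$ be any $\cF$-free sequence with density at least $\lambda-o(1)$. Delete vertices of degree less than $\lambda-1/n_0$, one at a time, for as long as possible. When $v$ vertices remain, consider the number of edges minus $(\lambda-1/n_0)\binom vr$. This quantity starts at no less than $(1/n_0-o(1))\binom nr$ and increases with each deletion. So the process stops with $v=\Omega(n)$ vertices and density at least
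$$\lambda-\frac1{n_0}+\Big(\frac1{n_0}-o(1)\Big)\binom nr\Big/\binom vr\ \ge\ \lambda-o(1).$$
By Lemma \ref{rigid} the remaining $r$-graph is a weak construction, so its density tends to $\lambda$. The displayed bound then forces $v=(1-o(1))n$. Thus the conclusions of the previous paragraph hold for $\cG_n$ as well.

Conversely, each $\Phi(U)$ with $U$ minimizing $\psi$ is a limit of constructions. These are $\cF$-free, and their density tends to $\lambda$.
\end{proof}

\noindent{\bf Example:} Let $k=2$ and $\psi=t(C_4,\cdot)-\frac12t(K_2,\cdot)$. A graph limit of edge density $p$ has $t(C_4,\cdot)\ge p^4$, with equality only for the constant graphon \cite{CGW}. So the constant $1/2$ is the only minimizer of $\psi$. We obtain a finite family of $6$-graphs with a unique extremal limit, whose hidden graph is quasirandom.

\subsection{Tur\'an problems with prescribed limits}

\begin{theorem}\label{turan}
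For every $k\ge2$ there is an $r$ with the following property. For every nonempty effectively closed $\cC\subseteq\cW_k$ there are a finite family $\cF$ of $r$-graphs and a set $\cU\subseteq\cW_k$ of partitioned limits such that the extremal limits of $\cF$ are exactly the $\Phi(U)$ with $U\in\cU$, and $\core(\cU)=\cC$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}(b) there is a rational $c$ with $\core(\cU_c)=\cC$. The quantum $k$-graph $\psi=g+(h-c)^2$ has minimum $0$, attained exactly on $\cU_c$. The orders of its constituents are bounded independently of $c$. Apply Theorem \ref{transfer}.
\end{proof}

The {\bf link} of an $(r-k)$-set $Y$ in an $r$-graph is the $k$-graph of the sets $e$ for which $e\cup Y$ is an edge.

\begin{corollary}\label{forced}
Let $W$ be a computable $k$-graph limit and let $r$ be as in Theorem \ref{turan}. There are a finite family $\cF$ of $r$-graphs and an $\alpha>0$ such that every asymptotically extremal sequence $\cG_n$ has the following property. For large $n$ there are a set $M_n$ of at least $\alpha n$ vertices and at least $\alpha n^{r-k}$ sets $Y$ of size $r-k$ whose links, restricted to $M_n$, converge to $W$ uniformly in $Y$.
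\end{corollary}

\begin{proof}
Take $\cC=\{W\}$, and let $G_n$ be the hidden graphs given by Theorem \ref{transfer}. Let $M_n$ be the set of vertices whose degree in $G_n$ is closer to $d_M$ than to any other $d_V$. Every ultraproduct of the $G_n$ represents a member of $\cU_c$, and the ultraproduct of the $M_n$ is its part $M$ up to a null set. Hence $M_n$ has linear size and $G_n[M_n]$ converges to $W$.

Let $Y$ consist of a vertex of $P_1$, a vertex of $P_0'$ and $m-k$ vertices from different spare classes. There are $\Omega(n^{r-k})$ such sets. In the construction, the link of $Y$ restricted to $A$ is exactly $G_n$. Since $\cG_n$ differs from the construction in $o(n^r)$ edges, for all but $o(n^{r-k})$ of these sets the link in $\cG_n$, restricted to $A$, differs from $G_n$ in $o(n^k)$ edges.
\end{proof}

\section{Appendix on standard tools}

\noindent\underline{Ultraproduct measures:} We use the following results of \cite[Section 2]{ES}. The measure $\mu$ on $\X$ is atomless. Every measurable subset of $\X^n$ agrees almost everywhere with an ultraproduct of finite sets (an \emph{internal} set). Every bounded measurable function agrees almost everywhere with an ultralimit of uniformly bounded functions, and its integral is the ultralimit of their averages. Fubini's Theorem holds on $\X^{n+n'}=\X^n\times\X^{n'}$. In particular, an inequality between averages of bounded functions on finite sets passes to the ultraproduct.

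\medskip\noindent\underline{The box norm:} For a bounded measurable function $f$ of $s\ge2$ variables, put
$$\bx f^{2^s}=\int\prod_{\omega\in\{0,1\}^s}f(x_1^{\omega_1},\dots,x_s^{\omega_s}).$$
This defines a seminorm, bounded by $\sup|f|$. We use three properties.

\smallskip\noindent(A1) If $|u_i|\le1$, then $|\int f(x)\prod_iu_i(x_{-i})|\le\bx f$. This is the Gowers--Cauchy--Schwarz inequality \cite{G}. By Fubini's Theorem the $u_i$ may also depend on further variables, which are then integrated out.

\smallskip\noindent(A2) If $|f|\le1$, then there are measurable sets $Y_i$ with $|\int f(x)\prod_iY_i(x_{-i})|\ge2^{-s}\bx f^{2^s}$. To see this, fix the variables $x_i^1$ suitably in the definition of the norm. Each factor with $\omega\ne0$ then omits one of the variables $x_i^0$, so these factors can be grouped into functions $u_i$ with $|u_i|\le1$. Write each $u_i$ as a difference of two averages of indicator functions.

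\smallskip\noindent(A3) Let $\rho:V\to[0,1]$ be measurable, and constant if $V=Q$. Then there is a hypergraph $H$ with edges of type $VQ^{k-1}$ such that $H(x,y)-\rho(x)$ has box norm zero on $V\times Q^{k-1}$. Indeed, write $\rho$ as an ultralimit of $[0,1]$-valued functions, and choose the edges of the finite hypergraphs independently with these probabilities. In the expected $2^k$th power of the norm, each term with $2k$ distinct vertices is a product of independent variables of mean zero. So the expectation tends to zero, and we take the ultraproduct of suitable outcomes.

\medskip\noindent\underline{Sampling:} (A4) Take $n$ independent random points of $\X$. The average of a $[0,1]$-valued measurable function of $v$ variables, over the $v$-tuples of distinct sample points, has the integral of the function as its mean. Its variance is at most $v^2/n$, because disjoint tuples are independent.

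Consequently, given $F_1,\dots,F_p$ and $\e>0$, one can compute an $n$ such that every limit is within $\e$ of some $k$-graph on $n$ vertices in these $p$ densities. Every finite $k$-graph also defines a limit, that of its balanced blow-ups. So the minimum over $\cW_k$ of a computable function of finitely many densities, with a known Lipschitz constant, can be computed to any accuracy.

\end{document}
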